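\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\eps{\varepsilon}
\def\dist{\mathrm{dist}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\pv}{pv}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Fractional competition and the maximum principle]{Uniform H\"older bounds for fractional competition systems via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the strongly competing system
\[
(-\Delta)^s u_i=f_{i,\beta}(u_i)-\beta u_i\sum_{j\neq i}a_{ij}u_j^2,\qquad i=1,\dots,k,\quad 0<s<1,
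\]
Terracini, Verzini and Zilio showed that bounded families of solutions obey a H\"older estimate which does not depend on $\beta$, with an exponent $\alpha(N,s)>0$. We give a short proof of their theorem by comparison with explicit functions. It needs no monotonicity formula and no Pohozaev identity, and it also applies when $a_{ij}\neq a_{ji}$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the system
\begin{equation}\label{eq:system}
(-\Delta)^s u_i=f_{i,\beta}(u_i)-\beta u_i\sum_{j\neq i}a_{ij}u_j^2,\qquad i=1,\dots,k,
\end{equation}
in $\R^N$, where $N\geq2$, $0<s<1$, $a_{ij}>0$, $\beta>0$ and
\[
(-\Delta)^s=c_{N,s}\,\cL,\qquad \cL u(x):=\pv\int_{\R^N}\frac{u(x)-u(\xi)}{|x-\xi|^{N+2s}}\de\xi .
\]
The components may change sign. When $\beta$ is large they tend to occupy disjoint regions, and the study of the limit starts from estimates in which $\beta$ does not appear. For the Laplacian such estimates are found in \cite{ctv,cl,ckl,nttv,sz}. The fractional theory is due to Terracini, Verzini and Zilio, first for $s=1/2$ \cite{tvz1} and then for all $s$ \cite{tvz2}.

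Their result is stated for the local version of \eqref{eq:system} given by the extension of Caffarelli and Silvestre \cite{cs}. Write $X=(x,y)\in\R^N\times(0,\infty)$, $a=1-2s$, and
\[
L_av=-\mathrm{div}(y^a\nabla v),\qquad \partial_\nu^av=-\lim_{y\to0^+}y^a\partial_yv .
\]
We denote by $B_r$ the balls of $\R^N$, by $B_r^+=\{|X|<r,\ y>0\}$ the half balls above them, and by $H^{1;a}$ the Sobolev space with weight $y^a$. The problem is
\[
\begin{cases}
L_av_i=0&\text{in }B_1^+\\
\partial_\nu^av_i=f_{i,\beta}(v_i)-\beta v_i\sum_{j\neq i}a_{ij}v_j^2&\text{on }B_1\times\{0\}.
\end{cases}\leqno (P)^s_\beta
\]
Solutions are weak: the pair of equations $L_av=0$, $\partial^a_\nu v=h$ means that $\int y^a\nabla v\cdot\nabla\varphi=\int h\,\varphi(\cdot,0)$ for all $\varphi\in H^{1;a}(B_1^+)$ vanishing near $\{|X|=1\}$. We always assume that the $f_{i,\beta}$ are continuous, and that $\sup_{i,\beta}\sup_{|t|\le M}|f_{i,\beta}(t)|$ is finite for each $M$.

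Our purpose is to give a simpler proof of \cite[Theorem 1.1]{tvz2}, which we state as follows.

\begin{theorem}[Local uniform H\"older bounds]\label{thm:local}
There is $\gamma=\gamma(N,s)>0$ with the following property. If $0<\alpha<\gamma$ and $\bv_\beta\in H^{1;a}(B_1^+)$ are solutions of $(P)^s_\beta$ with $\|\bv_\beta\|_{L^\infty(B_1^+)}\le M$, then
\[
\|\bv_\beta\|_{\C^{0,\alpha}(\overline{B^+_{1/2}})}\le C,
\]
where $C$ depends on $M$, $\alpha$ and the data, but not on $\beta$. The family $\{\bv_\beta\}_{\beta>0}$ is relatively compact in $H^{1;a}(B^+_{1/2})\cap\C^{0,\alpha}(\overline{B^+_{1/2}})$.
\end{theorem}

A few more lines give the result on the Dirichlet problem, \cite[Theorem 1.2]{tvz2}.

\begin{theorem}[Global uniform H\"older bounds]\label{thm:global}
Let $0<\alpha<\gamma$ and let $\Omega\subset\R^N$ be a smooth bounded domain. If $\bu_\beta\in H^s(\R^N)$ solve \eqref{eq:system} in $\Omega$, vanish outside $\Omega$ and satisfy $\|\bu_\beta\|_{L^\infty}\le M$, then $\|\bu_\beta\|_{\C^{0,\alpha}(\R^N)}\le C$, where $C$ depends on $M$, $\alpha$ and the data, but not on $\beta$.
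\end{theorem}

The proof in \cite{tvz2} blows up the solutions where their H\"older quotient is largest, following \cite{ctv,nttv}. We keep this opening step and replace the analysis of the blow-up sequence. In \cite{tvz2} that analysis takes five formulae of Alt--Caffarelli--Friedman type, a partition problem on the sphere, a Pohozaev identity, Almgren's formula and a capacity argument, and several steps are referred to \cite{tvz1}. The delicate case is a limit in which a single component survives and is $s$-harmonic only where it does not vanish. Such a function need not be constant, as the self-segregated profile $|x_1|^{2s-1}$ shows for $s>1/2$. It is here that the variational structure is used.

We deal with this case before passing to the limit. Proposition \ref{prp:spread} says that a component which is positive on a ball, and much larger than the other components and than its own negative part, stays positive on a larger ball, uniformly in $\beta$. Hence the surviving component has no zeros at all. That only one component survives follows from Proposition \ref{prp:overlap}, which we prove by maximizing a function of two points. Both propositions come from evaluating $\cL$ at a contact point. As a by-product, the matrix $(a_{ij})$ need not be symmetric, and the reaction terms enter only through their size. From the literature we take only linear facts, stated where they are used: the solution of the torsion problem in a ball, the Kelvin transform, the extension, and H\"older regularity for a bounded right hand side.

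Several of the ideas have precedents. Using the measure of the zero set of a subsolution in place of a monotonicity formula goes back, for competition systems, at least to Caffarelli, Karakhanyan and Lin \cite{ckl}. Reading a measure estimate off one contact point is Silvestre's device \cite{sil}, and doubling the variables is customary for viscosity solutions. Proposition \ref{prp:spread} is an instance of the sliding method (see \cite{bn}), and its first step resembles a positivity lemma for the thin obstacle problem \cite{css}. For $s=1$, self-segregation was excluded by Dancer, Wang and Zhang \cite{dwz}. Lemma \ref{lem:decay} is a variant of the decay lemmas in \cite{ctv,tvz1,tvz2}. Nonvariational fractional systems of Lotka--Volterra type are treated in \cite{vz,am}; there the competition terms cancel in linear combinations of the equations, which does not happen for \eqref{eq:system}.

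As in \cite{tvz2}, the exponent is small. It was later raised to any $\alpha<s$ for $s\le1/2$ and to any $\alpha<2s-1$ for $s>1/2$; see the accounts in \cite{vz,tz}. We do not reprove these refinements.

\section{Comparison principles}

In this section and the next we work in $\R^N$. We first prove a pointwise inequality and two linear estimates, and then apply them to the system.

\subsection{Contact points and linear estimates}
Call $z\colon\R^N\to\R$ \emph{admissible} if it is continuous and $|z(x)|\le C(1+|x|)^s$. For $\chi\in\C_0^\infty(\R^N)$ one has $|\cL\chi(x)|\le C(1+|x|)^{-N-2s}$, so $\langle\cL z,\chi\rangle=\int z\,\cL\chi$ defines a distribution. All inequalities involving $\cL z$ are meant in this sense. They pass to locally uniform limits under a common growth bound. On an open set where $z$ is smooth, $\cL z$ is continuous and is given by the singular integral.

\begin{definition}
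A vector $\bw=(w_1,\dots,w_k)$ of admissible functions is a \emph{$\delta$-solution} in an open set $\Omega$, with parameter $\beta>0$, if
\[
\Big|\cL w_i+\beta w_i\sum_{j\ne i}a_{ij}w_j^2\Big|\le\delta\quad\text{in }\Omega,\qquad i=1,\dots,k.
\]
\end{definition}

Changing the sign of a component preserves this property. Moreover $\bw(x_0+r\,\cdot)/m$ is a $(\delta r^{2s}/m)$-solution in the rescaled set, with parameter $\beta r^{2s}m^2$. Every $\delta$-solution satisfies Kato's inequality
\begin{equation}\label{eq:kato}
\cL|w_i|+\beta|w_i|\sum_{j\ne i}a_{ij}w_j^2\le\delta\quad\text{in }\Omega .
\end{equation}
Indeed, $\Phi(t)=\sqrt{t^2+\eps}$ is convex, so $\cL\Phi(z)\le\Phi'(z)\cL z$ for smooth admissible $z$. Since $\cL w_i$ is locally bounded in $\Omega$, this extends to $z=w_i$ by mollification, and we let $\eps\to0$.

The next lemma is the usual passage from distributional to viscosity inequalities.

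\begin{lemma}\label{lem:contact}
Let $z\le\varphi$ be admissible, with $z(x_0)=\varphi(x_0)$. Suppose that, near $x_0$, $\varphi$ is smooth and $\cL z\le h$ with $h$ continuous. Then
\[
\cL\varphi(x_0)+\int_{\R^N}\frac{\varphi(\xi)-z(\xi)}{|\xi-x_0|^{N+2s}}\de\xi\le h(x_0).
\]
\end{lemma}
\begin{proof}
Let $p=\varphi-z\ge0$ and $g=h-\cL\varphi$. Their mollifications satisfy $-\cL p_\eps\le g_\eps$ near $x_0$. Put $t_\eps=\eps+\sqrt{p_\eps(x_0)}\to0$ and $q_\eps=p_\eps+t_\eps(1-e^{-|x-x_0|^2})$. As $q_\eps(x_0)\le t_\eps^2$, the function $q_\eps$ has a global minimum at a point $x_\eps$, and $x_\eps\to x_0$. Hence
\[
\int_{\R^N}\frac{q_\eps(\xi)-q_\eps(x_\eps)}{|\xi-x_\eps|^{N+2s}}\de\xi=-\cL q_\eps(x_\eps)\le g_\eps(x_\eps)+Ct_\eps .
\]
The integrand is nonnegative, and Fatou's lemma concludes.
\end{proof}

We need three comparison functions. The first is a fixed smooth $\zeta\ge0$ with
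\[
\zeta=0\ \text{ in }B_2,\qquad \zeta(x)=|x|^s\ \text{ for }|x|\ge3 .
\]
Clearly $|\cL\zeta|\le C$ in $B_4$. The second is the torsion function of a ball \cite{getoor}: for some $\kappa=\kappa(N,s)>0$,
\[
\phi_R(x):=(R^2-|x|^2)_+^s\quad\text{satisfies}\quad\cL\phi_R=\kappa\ \text{ in }B_R .
\]
The third is the Kelvin transform of $\phi_1$. Recall that $z^*(x)=|x|^{2s-N}z(x/|x|^2)$ satisfies $\cL z^*(x)=|x|^{-N-2s}(\cL z)(x/|x|^2)$ (see for instance the appendix of \cite{rs}). Thus
\[
\psi(x):=|x|^{-N}(|x|^2-1)_+^s\quad\text{satisfies}\quad\cL\psi=\kappa|x|^{-N-2s}\ \text{ for }|x|>1 .
\]

\begin{lemma}\label{lem:decay}
Let $0<\sigma\le s$ and $A,\mu,\delta\ge0$. If $z$ is admissible and
\[
\cL z\le\delta-\mu z\ \text{ in }B_r(x_0),\qquad z(x)\le z(x_0)+A|x-x_0|^\sigma\ \text{ in }\R^N,
\]
then $\mu z(x_0)\le C(N,s)Ar^{\sigma-2s}+\delta$.
\end{lemma}
\begin{proof}
The function $\varphi(x)=Ar^\sigma\zeta(4(x-x_0)/r)$ vanishes at $x_0$, and is at least $A|x-x_0|^\sigma$ for $|x-x_0|\ge3r/4$. So $z-\varphi$ has a global maximum at some $\bar x\in B_r(x_0)$, and $z(\bar x)\ge z(x_0)$. Lemma \ref{lem:contact}, applied to $\varphi$ plus a constant, gives $-CAr^{\sigma-2s}\le\cL\varphi(\bar x)\le\delta-\mu z(\bar x)$.
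\end{proof}

\begin{lemma}\label{lem:annulus}
Let $z$ be admissible, with $\{z>0\}\subset B_R\setminus\overline{B_\rho}$ and $\cL z\le\delta$ in $\{z>0\}$, where $\delta>0$. Then
\[
z(x)\le C(N,s)R^{N+2s}\rho^{-N-s}\,\delta\,(|x|-\rho)_+^s\quad\text{in }\R^N.
\]
\end{lemma}
\begin{proof}
The function $\varphi(x)=\delta\kappa^{-1}R^{N+2s}\rho^{-N}\psi(x/\rho)\ge0$ satisfies $\cL\varphi>\delta$ in $B_R\setminus\overline{B_\rho}$. By Lemma \ref{lem:contact}, $z-\varphi$ cannot have a positive maximum, so $z\le\varphi$. Finally, $\psi(x)\le2(|x|-1)_+^s$.
\end{proof}

\subsection{Spreading of a dominant component}
The following proposition is the heart of the proof.

\begin{proposition}\label{prp:spread}
There exist $\eps,\delta>0$, depending only on $N$, $s$ and $(a_{ij})$, such that the following holds for every $\beta>0$. If $\bw$ is a $\delta$-solution in $B_4$ with parameter $\beta$, and
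\[
w_1\ge1\ \text{ in }B_1,\qquad w_1^-,\ |w_2|,\dots,|w_k|\le\delta\max(1,|x|^s)\ \text{ in }\R^N,
\]
then $w_1\ge\eps/2$ in $B_{3/2}$.
\end{proposition}
\begin{proof}
Below, $c$ and $C$ are positive constants which depend neither on $\beta$ nor on $\delta$. Set
\[
c_0=4^{-N-2s}|B_1|,\qquad\eps=\min\Big(\frac18,\frac{c_0}{4\kappa}\Big),\qquad\tau=\min\Big(\frac14,\beta^{-1/4}\Big),
\]
and let $V=\beta\sum_{j\ne1}a_{1j}w_j^2$. The function $U=w_1+\delta\zeta$ equals $w_1$ in $B_2$, is nonnegative outside $B_3$, and satisfies
\[
\cL(-U)\le C\delta+Vw_1\quad\text{in }B_4 .
\]

\textbf{Step 1: $U\ge0$.} Otherwise $U$ has a negative global minimum at some $\bar x\in B_3$, where also $w_1(\bar x)<0$. Lemma \ref{lem:contact}, with $z=-U$ and $\varphi$ constant, gives
\[
c_0\le\int_{B_1}\frac{U(\xi)-U(\bar x)}{|\xi-\bar x|^{N+2s}}\de\xi\le C\delta,
\]
which is false for small $\delta$.

\textbf{Step 2: sliding.} For $1\le R\le2$ let $b_R=\eps(\phi_R-\tau)$. Since $\phi_R\le4$ and $U\ge0$,
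\begin{equation}\label{eq:gap}
U-b_R\ge\tfrac12\ \text{ in }\overline{B_1},\qquad U-b_R\ge\eps\tau\ \text{ outside }B_R .
\end{equation}
In particular $U>b_1$ everywhere. If $U>b_2$ everywhere we are done, because $\phi_2\ge1$ in $B_{3/2}$. If not, there are a first $R\in(1,2]$ and a point $x_0$ such that $U\ge b_R$ in $\R^N$, with equality at $x_0$. By \eqref{eq:gap} and Step 1,
\[
1<|x_0|<R,\qquad t:=\phi_R(x_0)\in[\tau,4],\qquad 0\le w_1(x_0)\le t .
\]
The complement of $B_R$ contains a half space at distance $R-|x_0|\le t^{1/s}$ from $x_0$, so $\int_{|\xi|>R}|\xi-x_0|^{-N-2s}\de\xi\ge ct^{-2}$. Apply Lemma \ref{lem:contact} with $z=-U$ and $\varphi=-b_R$. Using \eqref{eq:gap} and $\cL b_R(x_0)=\eps\kappa\le c_0/4$, we find
\begin{equation}\label{eq:balance}
\frac{c_0}4+c\,\frac{\tau}{t^2}\le C\delta+tV(x_0).
\end{equation}

\textbf{Step 3: the other components are small at $x_0$.} We claim that
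\begin{equation}\label{eq:claim}
|w_j(x_0)|\le C\delta\,\frac{\tau^4}{t^3}\qquad\text{for }j\ne1 .
\end{equation}
If $\tau=1/4$ this is clear from $|w_j(x_0)|\le2\delta$, so assume $\beta=\tau^{-4}$. Let $T=\max(t,2\tau)$, and define $\rho$ by $\{\phi_R\ge T\}=\overline{B_\rho}$. Either $\rho=|x_0|$ or $\rho^2=R^2-(2\tau)^{1/s}\ge1/2$; in both cases $1/2\le\rho<2$. The function $Z=|w_j|-\delta\zeta$ equals $|w_j|$ in $B_2$, is nonpositive outside $B_3$, and by \eqref{eq:kato}
\[
\cL Z\le C\delta-\beta a_{j1}w_1^2|w_j|\quad\text{in }B_4 .
\]
Let $x_1$ be a maximum point of $Z$ on $\overline{B_\rho}$. Lemma \ref{lem:annulus}, applied to $Z-Z(x_1)$ in $B_3\setminus\overline{B_\rho}$, gives
\begin{equation}\label{eq:Z}
Z(x)\le Z(x_1)+C\delta(|x|-\rho)_+^s\le Z(x_1)+C\delta|x-x_1|^s\quad\text{in }\R^N .
\end{equation}
Put $r=T^{1/s}/16$. As $\phi_R^{1/s}$ is $4$-Lipschitz, $\phi_R\ge3T/4$ in $B_r(x_1)$. This ball therefore lies in $B_2$, and there $w_1\ge b_R\ge\eps T/4$. So Lemma \ref{lem:decay} applies to $Z$ at $x_1$, with $\sigma=s$ and $\mu=c\beta T^2$. It yields $\beta T^2Z(x_1)\le C\delta r^{-s}+C\delta\le C\delta/T$, that is,
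\[
Z(x_1)\le C\delta\tau^4T^{-3}\le C\delta\tau^4t^{-3}.
\]
Now use the first inequality of \eqref{eq:Z} at $x_0$. If $t\ge2\tau$ then $|x_0|=\rho$. If $t<2\tau$ then $(|x_0|-\rho)_+^s\le(R^2-\rho^2)^s=2\tau\le16\tau^4t^{-3}$. This proves \eqref{eq:claim}.

\textbf{Conclusion.} By \eqref{eq:claim}, $\beta\le\tau^{-4}$ and $t\ge\tau$,
\[
tV(x_0)\le C\delta^2\frac{\tau^4}{t^5}\le C\delta^2\frac{\tau}{t^2}.
\]
For small $\delta$ this contradicts \eqref{eq:balance}.
\end{proof}

\section{Liouville type results}

We now choose the exponent. By dominated convergence,
\[
I(\gamma):=\int_{\R^N}\frac{(1+|h|^2)^\gamma-1}{|h|^{N+2s}}\de h\to0\qquad\text{as }\gamma\to0^+.
\]
Write $A_R=B_{2R}\setminus B_R$, and fix $\gamma=\gamma(N,s)\in(0,s/2]$ such that
\[
3^{N+2s}I(\gamma)\le\tfrac13|A_1| .
\]
From now on $0<\alpha<\gamma$. The first result says that two subsolutions of slow growth must overlap.

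\begin{proposition}\label{prp:overlap}
For $i=1,2$, let $z_i$ be continuous and positive somewhere, with $|z_i(x)|\le C(1+|x|)^\alpha$ and $\cL z_i\le0$ in $\{z_i>0\}$. Then there are arbitrarily large $R$ for which
\[
|A_R\cap\{z_1>0\}\cap\{z_2>0\}|\ge\tfrac13|A_R| .
\]
\end{proposition}
\begin{proof}
Let $R_0\ge1$. Since $\alpha<\gamma$, the function
\[
(x,x')\mapsto\frac{z_1^+(x)\,z_2^+(x')}{(R_0^2+|x|^2+|x'|^2)^\gamma}
\]
has a positive maximum, at $(x_1,x_2)$ say. Normalize so that $z_i(x_i)=1$, and put $R^2=R_0^2+|x_1|^2+|x_2|^2$. Freezing one variable at a time, we get
\[
z_i(x)\le\varphi_i(x):=\Big(1+\frac{|x|^2-|x_i|^2}{R^2}\Big)^\gamma,\qquad\text{with equality at }x_i .
\]
By concavity $\varphi_i(x_i+h)+\varphi_i(x_i-h)\le2(1+|h|^2/R^2)^\gamma$, so $\cL\varphi_i(x_i)\ge-I(\gamma)R^{-2s}$. For $\xi\in A_R$ we have $\varphi_i(\xi)\ge1$ and $|\xi-x_i|\le3R$. Lemma \ref{lem:contact} then gives
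\[
(3R)^{-N-2s}\,|A_R\cap\{z_i\le0\}|\le I(\gamma)R^{-2s}.
\]
Thus each of the sets $\{z_i\le0\}$ covers at most a third of $A_R$, and $R\ge R_0$.
\end{proof}

\begin{corollary}\label{cor:liouville}
Let $z$ be continuous, with $|z(x)|\le C(1+|x|)^\alpha$. If $\cL z=0$ in $\{z\ne0\}$, then $z$ does not change sign. If $\cL z=0$ in $\R^N$, then $z$ is constant.
\end{corollary}
\begin{proof}
For the first statement take $z_1=z$ and $z_2=-z$. For the second, apply the first to $z-\lambda$ for every $\lambda\in\R$.
\end{proof}

We state the Liouville theorem for the system directly for sequences. Nothing is assumed on the size of $\beta_n$ or of $\bw_n(0)$.

\begin{proposition}\label{prp:liouville}
Let $\bw_n$ be $\delta_n$-solutions in $B_{R_n}$ with parameters $\beta_n$, where $\delta_n\to0$ and $R_n\to\infty$. Suppose that, for every $i$,
\begin{equation}\label{eq:holder}
|w_{i,n}(x)-w_{i,n}(x')|\le|x-x'|^\alpha\qquad\text{for }x\in B_{R_n},\ x'\in\R^N .
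\end{equation}
Then $\bw_n-\bw_n(0)\to0$ locally uniformly.
\end{proposition}
\begin{proof}
We pass to subsequences freely. If the statement fails then, after relabeling, $w_{1,n}-w_{1,n}(0)$ converges locally uniformly to a nonconstant $W$ with $|W(x)|\le|x|^\alpha$. We show that $\cL W=0$ in $\R^N$, which contradicts Corollary \ref{cor:liouville}.

Suppose that $B_\rho(x)\subset B_{R_n}$ and $|w_{i,n}(x)|\ge2\rho^\alpha$. Then $|w_{i,n}|\ge|w_{i,n}(x)|/2$ in $B_\rho(x)$. By \eqref{eq:kato} and \eqref{eq:holder}, Lemma \ref{lem:decay} applies to $|w_{j,n}|$, $j\neq i$, with $\sigma=\alpha$ and $\mu=\beta_na_{ji}w_{i,n}(x)^2/4$. Hence
\begin{equation}\label{eq:interaction}
|w_{i,n}(x)|\ge2\rho^\alpha\quad\implies\quad\beta_nw_{i,n}(x)^2\max_{j\ne i}|w_{j,n}(x)|\le C(\rho^{\alpha-2s}+\delta_n).
\end{equation}

\textbf{Case 1:} $|\bw_n(0)|\to\infty$. Fix $\rho>0$ and a compact set $K$. For large $n$ and every $x\in K$, we can use \eqref{eq:interaction} with $i$ the index of a component of largest modulus at $x$. For this $i$, the quantity estimated in \eqref{eq:interaction} dominates $\beta_n|w_{1,n}(x)|w_{l,n}(x)^2$ for each $l\ne1$. So $\limsup_n\|\cL w_{1,n}\|_{L^\infty(K)}\le C\rho^{\alpha-2s}$. Letting $\rho\to\infty$ gives $\cL W=0$.

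In the remaining cases $\bw_n(0)$ is bounded. Then $|\bw_n(x)|\le C(1+|x|)^\alpha$ and $\bw_n\to\bw$ locally uniformly, with $w_1=W+w_1(0)\not\equiv0$.

\textbf{Case 2:} $\beta_n\to0$. The competition terms tend to zero locally uniformly, so $\cL W=0$.

\textbf{Case 3:} $\inf_n\beta_n>0$. We first show that $w_j\equiv0$ for $j\ne1$. Take $0\le\chi\in\C_0^\infty(\R^N)$ with $\chi=1$ in $B_2$. Testing \eqref{eq:kato} with $\chi(x/R)$ and letting $n\to\infty$, we obtain for $R\ge1$
\[
\int_{B_{2R}}|w_1|w_j^2\de x\le CR^{-2s}\int_{\R^N}|w_1(x)|\,|(\cL\chi)(x/R)|\de x\le CR^{N+\alpha-2s}.
\]
From \eqref{eq:kato} we also get $\cL|w_i|\le0$ in $\R^N$ for all $i$. If $w_j\not\equiv0$, Proposition \ref{prp:overlap} applies to $|w_1|-\theta$ and $|w_j|-\theta$ for a small $\theta>0$. The left hand side above is then at least $\theta^3|A_1|R^N/3$ for arbitrarily large $R$, which is impossible.

Next, on a compact subset of $\{w_1\ne0\}$ we can use \eqref{eq:interaction} with $i=1$ and a fixed small $\rho$. There $\beta_n|w_{j,n}|$ is bounded for $j\ne1$, and so $\beta_n|w_{1,n}|w_{j,n}^2\le C|w_{j,n}|\to0$. Therefore
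\[
\cL w_1=0\quad\text{in }\{w_1\ne0\}.
\]
By Corollary \ref{cor:liouville} we may assume $w_1\ge0$.

It remains to see that $w_1$ has no zeros. If it had one, after a translation and a rescaling we could assume that $w_1\ge2$ in $B_1$ and that $w_1$ vanishes at a point of $\partial B_{4/3}$. The functions $w_{1,n}^-$ and $w_{j,n}$, $j\ne1$, tend to zero locally uniformly and are bounded by $C(1+|x|)^\alpha$, with $\alpha<s$. So for large $n$ the vector $\bw_n$ satisfies the assumptions of Proposition \ref{prp:spread}. This gives $w_1\ge\eps/2$ in $B_{3/2}$, a contradiction. Hence $\cL W=\cL w_1=0$ in $\R^N$.
\end{proof}

\section{$\C^{0,\alpha}$ uniform bounds}

We first prove the estimate for the nonlocal system, and then transfer it to $(P)^s_\beta$. For an open set $\Omega$ we write $d(x)=\dist(x,\R^N\setminus\Omega)$.

\begin{proposition}\label{prp:interior}
Let $\Omega$ be a bounded open set and $F>0$. There is a constant $C$, independent of $\beta$, such that every $F$-solution $\bu\in\C^{0,\alpha}(\R^N)$ in $\Omega$ with $\|\bu\|_{L^\infty(\R^N)}\le F$ satisfies
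\[
d(x)^\alpha|u_i(x)-u_i(x')|\le C|x-x'|^\alpha\qquad\text{for all }i\text{ and }x,x'\in\R^N .
\]
\end{proposition}
\begin{proof}
For each $\bu$ the best constant is finite. Suppose that along a sequence $\bu_n$ these constants $L_n$ diverge. Choose $i_n$ and $x_n\ne x_n'$ which realize at least $L_n/2$, and set
\[
r_n=|x_n-x_n'|,\quad R_n=\frac{d(x_n)}{2r_n},\quad m_n=L_nR_n^{-\alpha},\quad\bw_n(x)=\frac{\bu_n(x_n+r_nx)}{m_n}.
\]
Then
\begin{equation}\label{eq:osc}
m_n/4\le|u_{i_n,n}(x_n)-u_{i_n,n}(x_n')|\le2F,
\end{equation}
so $R_n\to\infty$ and $r_n\to0$. For $x\in B_{R_n}$ we have $d(x_n+r_nx)\ge r_nR_n$, which gives \eqref{eq:holder}. Moreover $\bw_n$ is a $\delta_n$-solution in $B_{R_n}$, with
\[
\delta_n=Fr_n^{2s}/m_n=Fr_n^{2s-\alpha}(d(x_n)/2)^\alpha/L_n\to0 .
\]
By Proposition \ref{prp:liouville} the oscillation of $\bw_n$ on $\overline{B_1}$ tends to zero. By \eqref{eq:osc} it is at least $1/4$.
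\end{proof}

We recall two facts of the linear theory.

\begin{enumerate}
\item[(a)] Traces of functions in $H^{1;a}(\R^{N+1}_+)$ belong to $H^s(\R^N)$. Let $P$ be the multiple of $(1+|\xi|^2)^{-(N+2s)/2}$ with integral one. For bounded $u\in H^s(\R^N)$, the function
\[
\tilde u(x,y)=\int_{\R^N}P(\xi)\,u(x-y\xi)\de\xi
\]
lies in $H^{1;a}(B_1^+)$, has trace $u$, and weakly solves $L_a\tilde u=0$, $\partial_\nu^a\tilde u=c_*\cL u$, with $c_*=c_*(N,s)>0$ \cite{cs}.
\item[(b)] If $u\in L^\infty(\R^N)$ and $\cL u$ is bounded in an open set $\Omega$, then $u$ is locally $\C^{0,s}$ in $\Omega$ (mollify and apply \cite[Proposition 2.3]{rs}). If in addition $\Omega$ is smooth and bounded, and $u\in H^s(\R^N)$ vanishes outside $\Omega$, then $u\in\C^{0,s}(\R^N)$ \cite[Proposition 1.1]{rs}.
\end{enumerate}

\begin{lemma}\label{lem:trace}
Let $v\in H^{1;a}(B_1^+)$ solve $L_av=0$, $\partial_\nu^av=h\in L^\infty(B_1)$, with $|v|\le M$. Let $\rho<1$, and let $\eta\in\C_0^\infty(B_1)$ satisfy $0\le\eta\le1$ and $\eta=1$ near $\overline{B_\rho}$. Then $u=\eta\,v(\cdot,0)$ belongs to $\C^{0,s}(\R^N)$, and
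\[
|v-\tilde u|\le CMy^{2s}\ \text{ in }B_1^+\cap\{|x|<\rho\},\qquad|c_*\cL u-h|\le CM\ \text{ in }B_\rho,
\]
with $C=C(N,s,\rho,\eta)$.
\end{lemma}
\begin{proof}
Fix $r>0$ with $\eta=1$ in $B_{\rho+r}$. By (a), $q=v-\tilde u$ is $L_a$-harmonic, has zero trace on $B_{\rho+r}$, and $|q|\le2M$. For $x_0\in B_\rho$, the function
\[
b(x,y)=|x-x_0|^2+y^{2s}+\frac N{1+a}(y^{2s}-y^2)
\]
belongs to $H^{1;a}(B_1^+)$, is $L_a$-harmonic, and is at least $|x-x_0|^2+y^2$ in $B_1^+$. The weak maximum principle gives $|q|\le2Mr^{-2}b$ in the half ball of radius $r$ about $(x_0,0)$. Taking $x=x_0$ proves the first estimate for $y<r$. For $y\ge r$ it is trivial.

Now test the equation of $q$ with $\chi(x)(1-(y/t)^{2s})_+$, where $\chi\in\C_0^\infty(B_\rho)$. As $t\to0$ the $x$-derivatives contribute $o(1)$. Since $y^a\partial_yy^{2s}=2s$, we get
\[
\langle h-c_*\cL u,\chi\rangle=o(1)-2s\,t^{-2s}\int_{B_\rho}q(x,t)\chi(x)\de x .
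\]
The last term is at most $CM\|\chi\|_{L^1}$ in modulus, which is the second estimate. As $\rho<1$ is arbitrary, (b) shows that $v(\cdot,0)$ is locally $\C^{0,s}$ in $B_1$. Hence $u\in\C^{0,s}(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
All constants are independent of $\beta$. Apply Lemma \ref{lem:trace} with $\rho=7/8$ to each component of $\bv_\beta$. It shows that $\bu=\eta\,\bv_\beta(\cdot,0)\in\C^{0,s}(\R^N)$ is an $F$-solution in $B_{7/8}$, with parameter $\beta/c_*$, for some constant $F\ge M$. Let $v$ and $u$ be corresponding components of $\bv_\beta$ and $\bu$. By Proposition \ref{prp:interior},
\[
|u(x)-u(x')|\le C|x-x'|^\alpha\qquad\text{for }x\in B_{4/5},\ x'\in\R^N .
\]
Since $\int P(\xi)|\xi|^\alpha\de\xi<\infty$, we have $|\tilde u(x,y)-u(x)|\le Cy^\alpha$ for $x\in B_{4/5}$. With the first estimate of Lemma \ref{lem:trace}, this gives
\begin{equation}\label{eq:vertical}
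|v(X)-v(X')|\le C\big(y+|X-X'|\big)^\alpha\qquad\text{for }X=(x,y),\ X'\in B^+_{4/5}.
\end{equation}

Let $X,X'\in B^+_{3/4}$. If $|X-X'|\ge y/40$, then \eqref{eq:vertical} is the desired H\"older estimate. Otherwise consider the ball of center $X$ and radius $y/20$. It lies in $B^+_{4/5}$, and on it $v$ oscillates by at most $Cy^\alpha$. After rescaling, the equation $L_av=0$ is uniformly elliptic there, with fixed smooth coefficients. The interior gradient estimate gives
\[
|v(X)-v(X')|\le Cy^{\alpha-1}|X-X'|\le C|X-X'|^\alpha .
\]
So $\{\bv_\beta\}$ is bounded in $\C^{0,\alpha}(\overline{B^+_{3/4}})$. As this holds for every $\alpha<\gamma$, the family is also relatively compact in each of these spaces.

We turn to compactness in $H^{1;a}$. Testing \eqref{eq:kato} for $\bu$ with a cutoff function supported in $B_{7/8}$ shows that $\partial_\nu^av_{i,\beta}$ is bounded in $L^1(B_{3/4})$. Let $q=v_{i,\beta}-v_{i,\beta'}$, and let $\chi$ be smooth, equal to $1$ for $|X|\le1/2$ and supported in $\{|X|<3/4\}$. Testing the equation of $q$ with $\chi^2q$, we find
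\[
\int_{B_1^+}y^a|\nabla(\chi q)|^2=\int_{B_1^+}y^aq^2|\nabla\chi|^2+\int_{B_1}\chi^2q\,\partial_\nu^aq\le C\|q\|_{L^\infty(B^+_{3/4})}.
\]
Hence every sequence in the family which converges uniformly in $B^+_{3/4}$ is a Cauchy sequence in $H^{1;a}(B^+_{1/2})$.
\end{proof}

For the Dirichlet problem no further Liouville theorem is needed, since Lemma \ref{lem:annulus} keeps the blow-up away from the boundary.

\begin{proof}[Proof of Theorem \ref{thm:global}]
By (b), each $\bu_\beta$ belongs to $\C^{0,s}(\R^N)$. It is an $F$-solution in $\Omega$, with $F>0$ independent of $\beta$, so $\cL|u_{i,\beta}|\le F$ in $\Omega$ by \eqref{eq:kato}. Every point of $\partial\Omega$ has an exterior tangent ball of a fixed radius. Lemma \ref{lem:annulus} therefore gives $|u_{i,\beta}|\le Cd^s\le Cd^\alpha$.

Suppose that along a sequence $\bu_n$ the largest $\C^{0,\alpha}(\R^N)$ seminorm $L_n$ of the components diverges. Choose $x_n\ne x_n'$ which realize at least $L_n/2$, with $d(x_n)\ge d(x_n')$, and let $r_n=|x_n-x_n'|$. Then $L_nr_n^\alpha\le Cd(x_n)^\alpha$, so $r_n\to0$ and $R_n:=d(x_n)/r_n\to\infty$. The functions
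\[
\bw_n(x)=\frac{\bu_n(x_n+r_nx)}{L_nr_n^\alpha}
\]
satisfy the assumptions of Proposition \ref{prp:liouville}, with $\delta_n=Fr_n^{2s-\alpha}/L_n$. Their oscillation on $\overline{B_1}$ is at least $1/2$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} I. Athanasopoulos and E. Milakis, \emph{A local-nonlocal segregation problem}, arXiv:2612.02123.

\bibitem{bn} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{ckl} L. Caffarelli, A. Karakhanyan and F.-H. Lin, \emph{The geometry of solutions to a segregation problem for nondivergence systems}, J. Fixed Point Theory Appl. 5 (2009), 319--351.

\bibitem{cl} L. Caffarelli and F.-H. Lin, \emph{Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries}, J. Amer. Math. Soc. 21 (2008), 847--862.

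\bibitem{css} L. Caffarelli, S. Salsa and L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. 171 (2008), 425--461.

\bibitem{cs} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{ctv} M. Conti, S. Terracini and G. Verzini, \emph{Asymptotic estimates for the spatial segregation of competitive systems}, Adv. Math. 195 (2005), 524--560.

\bibitem{dwz} E. N. Dancer, K. Wang and Z. Zhang, \emph{The limit equation for the Gross--Pitaevskii equations and S. Terracini's conjecture}, J. Funct. Anal. 262 (2012), 1087--1131.

\bibitem{getoor} R. K. Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. 101 (1961), 75--90.

\bibitem{nttv} B. Noris, H. Tavares, S. Terracini and G. Verzini, \emph{Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition}, Comm. Pure Appl. Math. 63 (2010), 267--302.

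\bibitem{rs} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302; arXiv:1207.5985.

\bibitem{sil} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006), 1155--1174.

\bibitem{sz} N. Soave and A. Zilio, \emph{Uniform bounds for strongly competing systems: the optimal Lipschitz case}, Arch. Ration. Mech. Anal. 218 (2015), 647--697.

\bibitem{tvz1} S. Terracini, G. Verzini and A. Zilio, \emph{Uniform H\"older bounds for strongly competing systems involving the square root of the laplacian}, J. Eur. Math. Soc. 18 (2016), 2865--2924.

\bibitem{tvz2} S. Terracini, G. Verzini and A. Zilio, \emph{Uniform H\"older regularity with small exponent in competition-fractional diffusion systems}, Discrete Contin. Dyn. Syst. 34 (2014), 2669--2691; arXiv:1303.6079.

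\bibitem{tz} G. Tortone and A. Zilio, \emph{Regularity results for segregated configurations involving fractional Laplacian}, arXiv:1901.01196.

\bibitem{vz} G. Verzini and A. Zilio, \emph{Strong competition versus fractional diffusion: the case of Lotka--Volterra interaction}, Comm. Partial Differential Equations 39 (2014), 2284--2313; arXiv:1310.7355.

\end{thebibliography}

\end{document}
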